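\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\range}{range}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{One Mellin transform decides when the range of a self-similar additive process is Poisson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

Pitman and You proved that the range of a self-similar additive process $T$ is a Poisson point process on the positive half-line exactly when $T(1)$ has a gamma distribution. A simpler proof is given here. Seen from a typical point, the spacings of the range are products of independent variables, whatever the law of the jumps. The Mellin transform of the corresponding Poisson spacings is a telescoping product, and comparing the two gives both implications at once.

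\section*{Key words}

Sato processes, range, gamma distribution, scale invariant Poisson process, Mecke equation, Mellin transform

\section{Introduction}\label{sec:intro}

Write $\R_+ := (0,\infty)$. For $\theta>0$, a Poisson point process (PPP) on $\R_+$ with intensity $\theta x^{-1}dx$ is called a {\em scale invariant PPP with rate $\theta$}. A real-valued process $T = (T(s), s>0)$ is {\em self-similar additive} (SSA), in the sense of Sato \cite{Sato}, if
\begin{itemize}
    \item for every $c>0$, the process $(T(cs)/c,\ s>0)$ has the same law as $T$;
    \item $T$ has independent increments, is continuous in probability, and has c\`adl\`ag paths with $T(0+)=0$.
\end{itemize}
Its {\em range} is the random set $\range(T) := \{T(s) : s>0\}$. Let gamma$(\theta,\lambda)$ be the law on $\R_+$ with density proportional to $x^{\theta-1}e^{-\lambda x}$, and let exp$(\lambda)$ stand for gamma$(1,\lambda)$.

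The subject of this article is the following theorem of Pitman and You \cite[Theorem 1.3 and abstract]{PY}. The implication from gamma to Poisson goes back, in other language, to Dwass \cite{Dwass} for $\theta=1$, and to Arratia \cite{Arratia} and Arratia, Barbour and Tavar\'e \cite[Section 7]{ABT} for general $\theta$.

\begin{theorem}[Pitman and You]\label{thm:main}
    Let $T$ be an SSA process and let $\theta>0$. The following are equivalent:
    \begin{itemize}
        \item $\range(T)$ is a scale invariant PPP with rate $\theta$;
        \item $T(1) \sim$ gamma$(\theta,\lambda)$ for some $\lambda>0$.
    \end{itemize}
    Moreover, if $\range(T)$ is a PPP on $\R_+$ with any $\sigma$-finite intensity, then these conditions hold for some $\theta>0$.
\end{theorem}

Here a PPP on $\R_+$ is understood as a random subset of $\R_+$. Nothing is assumed about monotonicity of $T$, its drift, or the frequency of its jumps.

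The proof in \cite{PY} restarts $T$ at the moment when it passes level $1$, and then treats the two implications separately. One is obtained by induction, or from a symmetry of joint densities. The other is deduced from a uniqueness theorem, which rests on a cancellation lemma and on convergence of sample medians.

We look at the range from a typical point instead. The jump over a fixed level is biased by its size, but the jump from a typical point is not. As a result, the Poisson property of the range turns out to be equivalent to
\begin{equation}\label{eqn:key}
    \left( \frac{S_{k-1}J_k}{X},\ k\ge1 \right) \ed \left( S_k - S_{k-1},\ k\ge 1 \right).
\end{equation}
In this identity $S_0=1$, the $S_k$ for $k\ge1$ are the successive points above $1$ of a scale invariant PPP, the $J_k$ are i.i.d.\ rescaled jumps of $T$, and $X \ed T(1)$. These three ingredients are independent. The Mellin transform of the right side of \eqref{eqn:key} telescopes, and both halves of the theorem can be read from the resulting formula.

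The proof uses no result of \cite{PY}. It relies on the L\'evy--It\^o and L\'evy--Khinchine representations, basic properties of Poisson processes including the Mecke equation, and Euler's beta integral. The plan is this:
\begin{itemize}
    \item Section \ref{sec:points} describes a point process by the spacings that follow a typical point.
    \item Section \ref{sec:ssa} finds these spacings for the range of an SSA process.
    \item Section \ref{sec:proof} solves \eqref{eqn:key}, which completes the proof of Theorem \ref{thm:main}.
    \item Section \ref{sec:cor} draws three corollaries, among them the uniqueness theorem of \cite{PY}.
    \item Section \ref{sec:history} compares the argument with earlier ones and says what is borrowed.
\end{itemize}

\section{Point processes seen from a typical point}\label{sec:points}

The {\em Mecke equation} \cite[Theorem 4.1]{LP} states that if $\eta$ is a PPP on $\R_+$ or $\R_+^2$ with diffuse $\sigma$-finite intensity $\mu$, then for measurable $F\ge0$,
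\begin{equation}\label{eqn:mecke}
    \E \sum_{p\in\eta} F(p,\eta) = \int \E F(p,\eta\cup\{p\})\,\mu(dp).
\end{equation}

Given $\theta>0$, put $S_0:=1$ and let $S_1<S_2<\cdots$ be the points above $1$ of a scale invariant PPP with rate $\theta$. Their logarithms form a homogeneous Poisson process, so
\begin{equation}\label{eqn:beta}
    S_k = (\beta_1\cdots\beta_k)^{-1},
\end{equation}
where the $\beta_k$ are i.i.d.\ with density $\theta u^{\theta-1}$ on $(0,1)$.

Let $R$ be a random subset of $\R_+$ that accumulates at $0$, at $\infty$, and nowhere else. For $x\in R$, list the points of $R$ from $x$ onwards as $x=x_0<x_1<\cdots$, and set
\[
    g_k(x) := \frac{x_k-x_{k-1}}{x}, \qquad g(x) := (g_k(x),\ k\ge1).
\]
Say that $R$ has {\em rate} $\theta\in(0,\infty)$ and {\em generic spacings} $G=(G_k,\ k\ge1)$ if
\begin{equation}\label{eqn:generic}
    \E\sum_{x\in R} f(x,g(x)) = \int_0^\infty \E f(x,G)\,\frac{\theta\,dx}{x}
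\end{equation}
for all measurable $f\ge0$. In particular, $R$ then has intensity $\theta x^{-1}dx$.

\begin{lemma}\label{lem:palm}
    Suppose $R$ has rate $\theta$ and generic spacings $G$. Then the law of $R$ determines, and is determined by, $\theta$ and the law of $G$. Furthermore, $R$ is a PPP if and only if $G \ed (S_k-S_{k-1},\ k\ge1)$.
\end{lemma}

\begin{proof}
    The law of $R$ determines the left side of \eqref{eqn:generic}, hence $\theta$ and the law of $G$. Conversely, fix $t>0$ and let $L_t$ be the last point of $R$ in $(0,t]$. It is the only $x\in R$ with $x\le t<x(1+g_1(x))$, so for measurable $h\ge 0$,
    \begin{equation}\label{eqn:inversion}
        \E h(L_t,g(L_t)) = \int_0^t \E\big[h(x,G)\,1(x(1+G_1)>t)\big]\,\frac{\theta\,dx}{x}.
    \end{equation}
    The pair $(L_t,g(L_t))$ specifies $R\cap(t,\infty)$, and $t$ is arbitrary. This proves the first assertion. The second follows because, by \eqref{eqn:mecke} and scaling, the PPP with intensity $\theta x^{-1}dx$ has rate $\theta$ and generic spacings $(S_k-S_{k-1},\ k\ge1)$.
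\end{proof}

\section{SSA processes and their ranges}\label{sec:ssa}

\subsection{The jumps}

In the terminology of \cite{PY}, an SSA process $T$ has {\em finite rate} $\theta\in(0,\infty)$ and {\em generic jump} $J>0$ if
\begin{equation}\label{eqn:rep}
    T(s) = \sum_{(r,j)\in\eta,\ r\le s} rj \qquad (s>0),
\end{equation}
where $\eta$ is a PPP on $\R_+^2$ with intensity $\theta r^{-1}dr\,\P(J\in dj)$. Thus the jump times $r$ form a scale invariant PPP with rate $\theta$, and they carry i.i.d.\ marks $j$. The next lemma is the routine reduction to this case.

\begin{lemma}\label{lem:rep}
    Let $T$ be an SSA process, not identically zero, with $T(1)\ge0$ a.s.
    \begin{itemize}
        \item[(i)] If $\range(T)$ is a.s.\ countable, then $T$ has finite rate.
        \item[(ii)] $T(1)\sim$ gamma$(\theta,\lambda)$ if and only if $T$ has finite rate $\theta$ and generic jump $J\sim$ exp$(\lambda)$.
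    \end{itemize}
\end{lemma}

\begin{proof}
    Let $a\ge0$ be the essential infimum of $T(1)$. Essential infima add over independent summands, so $T(t)-T(s)\ge at-as\ge0$ a.s.\ for $s<t$. Hence $T$ is non-decreasing.

    By the L\'evy--It\^o theorem \cite[Theorem 16.3]{Kallenberg}, a non-decreasing additive process is a deterministic function plus the sum of its jumps, and the times and sizes of its jumps form a PPP on $\R_+^2$. Write the jump at time $r$ as $rj$, and let $\eta$ be the PPP of pairs $(r,j)$. Its intensity is finite on compact sets, as the paths are c\`adl\`ag. By self-similarity, the deterministic function is $bs$ for some $b\ge0$, and the intensity is invariant under the maps $(r,j)\mapsto(cr,j)$. The intensity therefore equals $r^{-1}dr\,m(dj)$ for some measure $m$ on $\R_+$.

    (i) If $b>0$ or $m(\R_+)=\infty$, then $T$ is a.s.\ strictly increasing, and its range is uncountable. So $b=0$ and $0<m(\R_+)<\infty$, which gives \eqref{eqn:rep}.

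    (ii) For $u>0$, the exponential formula for $\eta$ and the substitution $x=rj$ give
    \[
        -\log \E e^{-uT(1)} = bu + \int_0^\infty (1-e^{-ux})\,m(x,\infty)\,\frac{dx}{x}.
    \]
    The Laplace exponent $\theta\log(1+u/\lambda)$ of gamma$(\theta,\lambda)$ is this expression with $b=0$ and $m(x,\infty)=\theta e^{-\lambda x}$. The claim follows by uniqueness of the L\'evy--Khinchine representation.
\end{proof}

\subsection{Generic spacings of the range}

\begin{lemma}\label{lem:range}
    If $T$ has finite rate $\theta$ and generic jump $J$, then $\range(T)$ has rate $\theta$ and generic spacings
    \[
        G_k = \frac{S_{k-1}J_k}{X} \qquad (k\ge1),
    \]
    where $X\ed T(1)$, each $J_k\ed J$, and $X,J_1,J_2,\ldots$ are independent of each other and of $(S_k)$.
\end{lemma}

\begin{proof}
    The jump times accumulate exactly at $0$ and $\infty$, so $T$ is a strictly positive step function. Also $T(0+)=0$, and $T(s)\uparrow\infty$ because $T(s)\ed sT(1)$. Hence the range accumulates exactly at $0$ and $\infty$. Its points are the values $T(r-)$, one for each $(r,j)\in\eta$, and the spacings after $T(r-)$ are the jumps of $T$ from time $r$ onwards.

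    To apply \eqref{eqn:mecke}, fix $r$ and add to $\eta$ a point $(r,J_1)$ with an independent mark. The points before time $r$ give $T(r-)=rX$ with $X\ed T(1)$. The points after time $r$ are independent of those before, and are distributed as $((rS_k,J_{k+1}),\ k\ge1)$. The jumps from time $r$ onwards are then $(rS_{k-1}J_k,\ k\ge1)$, and division by $rX$ turns this sequence into $G$. Therefore
    \[
        \E\sum_{x\in\range(T)} f(x,g(x))
        = \E\int_0^\infty f(rX,G)\,\frac{\theta\,dr}{r}
        = \E\int_0^\infty f(x,G)\,\frac{\theta\,dx}{x}. \qedhere
    \]
\end{proof}

\section{Proof that the range is Poisson exactly in the gamma case}\label{sec:proof}

\begin{lemma}\label{lem:mellin}
    Let $(S_k)$ be as in \eqref{eqn:beta}. Let $X,J_1,J_2,\ldots$ be any positive random variables, independent of each other and of $(S_k)$, with each $J_k\ed J$. Then \eqref{eqn:key} holds if and only if $X\sim$ gamma$(\theta,\lambda)$ and $J\sim$ exp$(\lambda)$ for some $\lambda>0$.
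\end{lemma}

\begin{proof}
    We compare Mellin transforms at purely imaginary $z_1,\ldots,z_n$. These are characteristic functions of logarithms, so they exist and determine the laws. Put $w_k:=z_k+\cdots+z_n$ and $w_{n+1}:=0$. From \eqref{eqn:beta} and $S_k-S_{k-1}=(1-\beta_k)S_k$,
    \[
        \prod_{k=1}^n S_{k-1}^{z_k} = \prod_{k=1}^n \beta_k^{-w_{k+1}},
        \qquad
        \prod_{k=1}^n (S_k-S_{k-1})^{z_k} = \prod_{k=1}^n \beta_k^{-w_k}(1-\beta_k)^{z_k}.
    \]
    The first product has mean $C:=\prod_{k=1}^n \theta/(\theta-w_{k+1})\ne0$. So the transform of the left side of \eqref{eqn:key} is
    \begin{equation}\label{eqn:left}
        C\ \E X^{-w_1}\prod_{k=1}^n \E J^{z_k}.
    \end{equation}
    By the beta integral, the transform of the right side is
    \begin{equation}\label{eqn:right}
        \prod_{k=1}^n \frac{\theta\,\Gamma(\theta-w_k)\,\Gamma(1+z_k)}{(\theta-w_{k+1})\,\Gamma(\theta-w_{k+1})}
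        = C\ \frac{\Gamma(\theta-w_1)}{\Gamma(\theta)}\prod_{k=1}^n\Gamma(1+z_k).
    \end{equation}
    Since $\Gamma$ has no zeros, we may define, for imaginary $z$,
    \[
        \xi(z) := \frac{\Gamma(\theta)\,\E X^{-z}}{\Gamma(\theta-z)},
        \qquad
        \chi(z) := \frac{\E J^{z}}{\Gamma(1+z)}.
    \]
    Then \eqref{eqn:key} is equivalent to
    \begin{equation}\label{eqn:criterion}
        \xi(z_1+\cdots+z_n)\,\chi(z_1)\cdots\chi(z_n)=1 \qquad\text{for all } n \text{ and } z_1,\ldots,z_n.
    \end{equation}

    Now $X\sim$ gamma$(\theta,\lambda)$ means that $\xi(z)=\lambda^{z}$, and $J\sim$ exp$(\lambda)$ means that $\chi(z)=\lambda^{-z}$. These functions satisfy \eqref{eqn:criterion}.

    Conversely, the cases $n=1,2$ of \eqref{eqn:criterion} give $\xi=1/\chi$ and $\chi(z+z')=\chi(z)\chi(z')$. As $\chi$ is continuous and $\chi(0)=1$, it follows that $\chi(z)=e^{cz}$ for a complex constant $c$. This constant is real because $\chi(-z)=\overline{\chi(z)}$. Take $\lambda=e^{-c}$.
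\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    If $T(1)$ is gamma distributed, then $T$ has finite rate by Lemma \ref{lem:rep}(ii). If $\range(T)$ is a PPP on $\R_+$ with $\sigma$-finite intensity, then $T(1)>0$ and the range is countable, so $T$ has finite rate by Lemma \ref{lem:rep}(i).

    We may therefore suppose that $T$ has some finite rate $\theta$. By Lemma \ref{lem:range} its range has intensity $\theta x^{-1}dx$, and by Lemma \ref{lem:rep}(ii) a gamma law for $T(1)$ can only have shape $\theta$. By Lemmas \ref{lem:palm} and \ref{lem:range}, the range is a PPP if and only if \eqref{eqn:key} holds. By Lemmas \ref{lem:mellin} and \ref{lem:rep}(ii), that happens if and only if $T(1)\sim$ gamma$(\theta,\lambda)$ for some $\lambda>0$.
\end{proof}

\section{Spacings and uniqueness}\label{sec:cor}

Nothing in this section is needed for Theorem \ref{thm:main}. The first corollary is the application that motivated \cite{PY}, and it is derived as it is there.

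\begin{corollary}[Arratia, Barbour and Tavar\'e \cite{Arratia, ABT}]
    The lengths of the gaps in a scale invariant PPP with rate $\theta$ again form a scale invariant PPP with rate $\theta$.
\end{corollary}

\begin{proof}
    Define $T$ by \eqref{eqn:rep} with $J\sim$ exp$(1)$. The sum has finite mean $\theta s$, and $T$ is SSA. Its range is a scale invariant PPP with rate $\theta$, by Lemma \ref{lem:rep}(ii) and Theorem \ref{thm:main}. The gap lengths are the image of $\eta$ under $(r,j)\mapsto rj$, and this image is a PPP with intensity $\theta x^{-1}dx$.
\end{proof}

Next, three consecutive points of the range already force the gamma law.

\begin{corollary}
    Let $T$ have finite rate. Suppose that the last point of $\range(T)$ in $(0,1]$ and its two successors have the same joint law as they would in a scale invariant PPP with rate $\theta$. Then $T(1)\sim$ gamma$(\theta,\lambda)$ for some $\lambda>0$.
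\end{corollary}

\begin{proof}
    For a random set with rate $\alpha$ and generic spacings $G$, integration over $x$ in \eqref{eqn:inversion} gives
    \[
        \P(g_1(L_1)\in dy,\ g_2(L_1)\in dy') = \alpha\log(1+y)\,\P(G_1\in dy,\ G_2\in dy').
    \]
    So the law of the three points determines $\alpha$ and the law of $(G_1,G_2)$. Hence $T$ has rate $\theta$, and \eqref{eqn:key} holds for the first two coordinates. The converse part of Lemma \ref{lem:mellin} used no more than that.
\end{proof}

Finally, formula \eqref{eqn:left} yields the general uniqueness theorem.

\begin{corollary}[Pitman and You {\cite[Theorem 6.1]{PY}}]
    If $T$ and $\tilde T$ have finite rates and their ranges have the same law, then $\tilde T\ed cT$ for some $c>0$.
\end{corollary}

\begin{proof}
    By Lemmas \ref{lem:palm} and \ref{lem:range}, the rates agree, and so do the transforms \eqref{eqn:left}. Let $\varphi(u):=\E J^{iu}$ and $\tilde\varphi(u):=\E\tilde J^{iu}$ for real $u$. Taking $w_1=0$ gives
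    \begin{equation}\label{eqn:zerosum}
        \prod_k\tilde\varphi(u_k)=\prod_k\varphi(u_k) \qquad\text{whenever } \sum_k u_k=0.
    \end{equation}
    Near $0$ the ratio $h:=\tilde\varphi/\varphi$ is defined and continuous. With two and three factors, \eqref{eqn:zerosum} shows that $|h(u)|^2=h(u)h(-u)=1$ and $h(u+v)=h(u)h(v)$ there. So $h(u)=c^{iu}$ near $0$, for some $c>0$. For arbitrary $u$, apply \eqref{eqn:zerosum} to $u$ and $n$ copies of $-u/n$, with $n$ large. This gives $\tilde\varphi(u)=c^{iu}\varphi(u)$. Thus $\tilde J\ed cJ$, and $\tilde T\ed cT$ by \eqref{eqn:rep}.
\end{proof}

\section{Historical remarks}\label{sec:history}

\paragraph{From gamma to Poisson}
For $\theta=1$ the Poisson property belongs to the theory of extremal processes begun by Dwass \cite{Dwass}. Arratia \cite{Arratia} and Arratia, Barbour and Tavar\'e \cite[Lemma 7.1]{ABT} start from a PPP with intensity $\theta e^{-wy}dw\,dy$. They add up the $y$-coordinates in decreasing order of $w$, and check by calculation that the partial sums form a PPP. Their planar process is our $\eta$ for $J\sim$ exp$(1)$, in the coordinates $(w,y)=(1/r,rj)$. Gnedin \cite{Gnedin} replaced the calculation by a reflection symmetry of the planar Poisson process when $\theta$ is an integer, and indicated how to reach other values of $\theta$. Gnedin and Marynych \cite{GM} derived from such symmetries further multivariate identities, similar in appearance to \eqref{eqn:key}. These arguments do not address the converse implication of Theorem \ref{thm:main}, for which the only earlier proof we know is that of \cite{PY}.

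\paragraph{The proof of Pitman and You}
After the representation \eqref{eqn:rep}, the proof in \cite{PY} has the following parts, in the numbering of that paper:
\begin{itemize}
    \item a Markov description of $T$ from its passage over level $1$ (Corollary 4.4, Lemma 4.6, Theorem 4.7);
    \item a calculation of the intensity of the range (Section 4.3);
    \item for one implication, a factorization of the passage law, lack of memory, and an induction by beta-gamma algebra (Section 5.1), or else a symmetry of densities modelled on Gnedin's (Section 5.2);
    \item for the other, the uniqueness theorem with its two supporting lemmas (Section 6).
\end{itemize}
Here the first two parts are replaced by the Mecke equation, with no stopping time, and the last two by the single formula \eqref{eqn:right}.

Several ideas are shared. Our Lemma \ref{lem:rep} is essentially Theorem 4.1 of \cite{PY}. The proof of our Lemma \ref{lem:range} is related to their Lemma 4.6, and its final substitution occurs in their Section 4.3. That \eqref{eqn:key} holds for gamma $X$ and exponential $J$ is contained in their Lemma 5.1. Dividing by the factor $C$ is the idea behind their Lemma 6.2, which they trace to Chaumont and Yor \cite{CY}. What is added here is that \eqref{eqn:key} is a necessary and sufficient condition for every law of $J$, and that one telescoping product both proves this identity and finds all its solutions.

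\paragraph{Palm calculus and quotients}
On the logarithmic scale, the law of the generic spacings is part of the Palm distribution of a stationary point process, and \eqref{eqn:inversion} is the classical inversion formula; see Last and Penrose \cite{LP}. The passage from the joint law of two quotients to Cauchy's equation, at the end of the proof of Lemma \ref{lem:mellin}, is the method by which Kotlarski \cite{Kotlarski} characterized the gamma distribution.

\end{document}
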